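\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Doubling Proof of the Weak in Space, Log in Time Regularity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Preliminary}

This note concerns the incompressible Navier-Stokes equation in $\R^3$,
\begin{align}
\partial_t u+\nabla\cdot(u\otimes u)+\nabla P-\triangle u&=0,\label{NSE}\\
\nabla\cdot u&=0.\notag
\end{align}
The pressure is $P=\sum_{i,j}R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms. Every divergence free initial velocity in $L^2(\R^3)$ gives rise to a global weak solution, by the work of Leray \cite{Leray} (see also Hopf \cite{Hopf}). The criteria of Lady{\v{z}}enskaja \cite{Lady}, Prodi \cite{Prodi} and Serrin \cite{Serrin} say that such a solution is regular if it belongs to $L^p((0,T);L^q(\R^3))$ with
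\begin{align}
\frac{2}{p}+\frac{3}{q}=1,\qquad 3<q\leq\infty.\label{LPS}
\end{align}

These criteria have been relaxed in two directions. One is to enlarge $L^q$ to the weak space $L^{q,\infty}$, as in Sohr \cite{Sohr} and in Bosia, Pata and Robinson \cite{BPR}. The other is to divide by a logarithm, as in Montgomery-Smith \cite{MS}, Chan and Vasseur \cite{CV}, and Zhou and Lei \cite{ZL}. Bjorland and Vasseur \cite{BV} did both at once, for solutions which satisfy the generalized energy inequality
\begin{align}
\partial_t\frac{|u|^2}{2}+\nabla\cdot\Big(u\frac{|u|^2}{2}\Big)+\nabla\cdot(uP)+|\nabla u|^2-\triangle\frac{|u|^2}{2}\leq 0\label{genergy}
\end{align}
as distributions. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Bjorland-Vasseur]\label{main}
Let $p,q$ satisfy (\ref{LPS}), and let $u$ be a Leray-Hopf solution of (\ref{NSE}) on $(0,T)\times\R^3$ for which (\ref{genergy}) holds. If
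\begin{align}
\int_0^T\frac{\|u(s)\|^p_{L^{q,\infty}}}{e+\log(e+\|u(s)\|_{L^\infty})}\,ds<\infty,\notag
\end{align}
then $u\in L^\infty((\lambda,T]\times\R^3)$ for every $\lambda\in(0,T)$.
\end{theorem}

\begin{remark}
The argument in \cite{BV} is written for $p,q\in(3,\infty)$. The one below covers the whole range (\ref{LPS}). It uses the integral only over an interval on which $u$ is regular, so no convention is needed for times at which $u(s)$ is unbounded.
\end{remark}

The original proof goes through the De Giorgi method. The simplest earlier proof we know is that of Yan \cite{Yan}, which adapts \cite{ZL}. It starts from an energy estimate for $\nabla^2u$, applies the H\"older, interpolation and Sobolev inequalities of Lorentz spaces, and ends with a logarithmic Gronwall argument.

We use none of these steps. We show directly that each doubling of $\|u\|_{L^\infty}$ contributes a fixed amount to $\int\|u\|^p_{L^{q,\infty}}\,ds$. The $k$-th doubling therefore contributes at least a constant times $1/k$ to the integral in the theorem. Since the harmonic series diverges, there are only finitely many doublings. The tools are Duhamel's formula and the definition of the weak norm. As with the earlier proofs, Leray's classical local theory is needed to pass from regular solutions to weak ones.

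The ingredients have a history. Lemma \ref{duhamel} is the classical estimate of Oseen and Leray, and we include its short proof. That a thin super-level set prevents the growth of $\|u\|_{L^\infty}$ is the idea behind the sparseness criterion of Gruji\'c \cite{Grujic}. Albritton and Bradshaw \cite{AB} proved a criterion of that kind with the heat kernel, and Lemma \ref{levelset} is a crude version of their argument. Working at times when $\|u\|_{L^\infty}$ sets a record is common in blow-up analysis, see for instance \cite{KNSS}. What we add is to integrate the level set bound over a time window before each doubling and to sum the results.

The rest of this section fixes notation and recalls the local theory. Section 2 computes the cost of one doubling. Section 3 sums these costs and proves Theorem \ref{main}.

\subsection{Weak $L^q$ Spaces}

Norms are taken over $\R^3$, and $\mu$ is the Lebesgue measure. For $q<\infty$,
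\begin{align}
\|f\|_{L^{q,\infty}}=\sup_{\alpha>0}\ \alpha\,\mu\{|f|>\alpha\}^{1/q},\label{weak}
\end{align}
and $L^{\infty,\infty}=L^\infty$. We need nothing about these spaces beyond this definition.

\subsection{Weak and Strong Solutions}

A \emph{Leray-Hopf solution} on $(s,T)$ is a distributional solution of (\ref{NSE}) in $L^\infty((s,T);L^2)\cap L^2((s,T);H^1)$ which is weakly continuous from $[s,T)$ to $L^2$ and satisfies
\begin{align}
\|u(t)\|_{L^2}^2+2\int_s^t\|\nabla u\|_{L^2}^2\,dr\leq\|u(s)\|_{L^2}^2\qquad\text{for all }t\in(s,T).\label{energy}
\end{align}
A \emph{strong solution} on an interval $I$ is a solution in $C(I;H^2)$. Since $H^2\subset L^\infty$, the function $t\mapsto\|u(t)\|_{L^\infty}$ is then finite and continuous on $I$. We quote local existence and weak-strong uniqueness in the following form.

\begin{proposition}[Leray \cite{Leray}; see also \cite{OP,RRS}]\label{leray}
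Let $s\in\R$ and let $v_0\in H^1$ be divergence free. There are $T^*\in(s,\infty]$ and $v\in C([s,T^*);H^1)$ with $v(s)=v_0$, such that $v$ is a strong solution on $(s,T^*)$ and:
\begin{itemize}
\item[(a)] if $T^*<\infty$, then $\limsup_{t\to T^*}\|v(t)\|_{L^\infty}=\infty$;
\item[(b)] any Leray-Hopf solution on $(s,T)$ with initial value $v_0$ equals $v$ on $[s,\min(T,T^*))$.
\end{itemize}
\end{proposition}

The only role of (\ref{genergy}) is to provide the following standard fact, which is often made part of the definition of a Leray-Hopf solution.

\begin{lemma}\label{restart}
Let $u$ be a Leray-Hopf solution on $(0,T)$ satisfying (\ref{genergy}). For almost every $s\in(0,T)$, we have $u(s)\in H^1$ and $u$ is a Leray-Hopf solution on $(s,T)$.
\end{lemma}

\begin{proof}
Only (\ref{energy}) needs checking. The energy class embeds in $L^3((0,T)\times\R^3)$, so $P\in L^{3/2}((0,T)\times\R^3)$. Test (\ref{genergy}) with $\psi(t)\phi(x/R)$, where $\psi,\phi\geq0$ are test functions and $\phi=1$ near the origin. As $R\to\infty$ the terms with a derivative of $\phi$ are $O(1/R)$. Hence $\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2\,dr$ has nonpositive distributional derivative. This gives (\ref{energy}) for $s<t$ outside a null set, and weak continuity extends it to every $t>s$.
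\end{proof}

\section{Local Study}

The aim of this section is Proposition \ref{doubling}, the lower bound for one doubling. Throughout, $u$ is a strong solution on an interval containing the times considered, and $m>0$. We write $G_\tau(x)=(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}$ for the heat kernel.

\subsection{Convection and Pressure Bounds}

We first recall that a solution bounded by $m$ stays close to the heat flow for a time of order $m^{-2}$.

\begin{lemma}\label{duhamel}
There is an absolute constant $\delta>0$ such that, if $0<t-s\leq\delta m^{-2}$ and $|u|\leq m$ on $[s,t]\times\R^3$, then
\begin{align}
\|u(t)-G_{t-s}*u(s)\|_{L^\infty}\leq\frac{m}{4}.\notag
\end{align}
\end{lemma}

\begin{proof}
Let $F=\nabla\cdot(u\otimes u)+\nabla P$. Since $-\triangle P=\sum_{i,j}\partial_i\partial_j(u_iu_j)$ and $|\xi|^{-2}e^{-\tau|\xi|^2}=\int_\tau^\infty e^{-\sigma|\xi|^2}\,d\sigma$, taking Fourier transforms shows that
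\begin{align}
G_\tau*F=\sum_j\partial_jG_\tau*(u_ju)+\sum_{i,j}\int_\tau^\infty\nabla\partial_i\partial_jG_\sigma*(u_iu_j)\,d\sigma.\notag
\end{align}
By scaling, $\|\nabla^nG_\sigma\|_{L^1}=c_n\sigma^{-n/2}$. Thus $\|G_\tau*F(r)\|_{L^\infty}\leq C\tau^{-1/2}m^2$ for $r\in[s,t]$, with $C$ absolute. Duhamel's formula now gives
\begin{align}
\|u(t)-G_{t-s}*u(s)\|_{L^\infty}\leq\int_s^t\|G_{t-r}*F(r)\|_{L^\infty}\,dr\leq 2Cm^2\sqrt{t-s}.\notag
\end{align}
Take $\delta=(8C)^{-2}$.
\end{proof}

\subsection{The Cost of Doubling $\|u\|_\infty$}

The heat flow takes averages. So the speed can reach $m$ only if, a little earlier, it exceeded $m/2$ on a sizeable set.

\begin{lemma}\label{levelset}
In the situation of Lemma \ref{duhamel}, suppose that $\|u(t)\|_{L^\infty}=m$. Then
\begin{align}
\mu\{|u(s)|>m/2\}\geq(t-s)^{3/2}.\notag
\end{align}
\end{lemma}

\begin{proof}
Put $\tau=t-s$ and $E=\{|u(s)|>m/2\}$, so that $|u(s)|\leq\frac m2+\frac m2\chi_E$. The kernel $G_\tau$ is positive, has integral one, and is at most $(4\pi\tau)^{-3/2}$. By Lemma \ref{duhamel},
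\begin{align}
\frac{3m}{4}\leq\|G_\tau*u(s)\|_{L^\infty}\leq\frac m2+\frac m2\,\frac{\mu(E)}{(4\pi\tau)^{3/2}}.\notag
\end{align}
Hence $\mu(E)\geq\frac12(4\pi\tau)^{3/2}\geq\tau^{3/2}$.
\end{proof}

\begin{proposition}\label{doubling}
Let $p,q$ satisfy (\ref{LPS}) and let $a<b$. Suppose that $|u|\leq m$ on $[a,b]\times\R^3$, that $\|u(a)\|_{L^\infty}=m/2$, and that $\|u(b)\|_{L^\infty}=m$. Then
\begin{align}
\int_a^b\|u(s)\|^p_{L^{q,\infty}}\,ds\geq c_p:=\frac2p\Big(\frac{\sqrt\delta}{2}\Big)^p.\notag
\end{align}
\end{proposition}

\begin{proof}
The set $\{|u(a)|>m/2\}$ is empty, so Lemma \ref{levelset} forces $b-a>\delta m^{-2}$. For $0<\tau\leq\delta m^{-2}$, the same lemma and (\ref{weak}) with $\alpha=m/2$ give
\begin{align}
\|u(b-\tau)\|_{L^{q,\infty}}\geq\frac m2\,\tau^{\frac{3}{2q}}.\label{lower}
\end{align}
This also holds for $q=\infty$, because the level set has positive measure. By (\ref{LPS}) we have $\frac{3p}{2q}=\frac p2-1$, and so
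\[
\int_a^b\|u(s)\|^p_{L^{q,\infty}}\,ds\geq\Big(\frac m2\Big)^p\int_0^{\delta m^{-2}}\tau^{\frac p2-1}\,d\tau=c_p.\qedhere
\]
\end{proof}

\section{Regularity Theorem}

It remains to add up the doublings. We treat strong solutions first, and then deduce the theorem of the introduction. In this section $p,q$ satisfy (\ref{LPS}) and $M(t)=\|u(t)\|_{L^\infty}$.

\begin{theorem}\label{strong}
Let $u$ be a strong solution on $[T_0,T_1)$. If
\begin{align}
\int_{T_0}^{T_1}\frac{\|u(s)\|^p_{L^{q,\infty}}}{e+\log(e+M(s))}\,ds<\infty,\notag
\end{align}
then $M$ is bounded on $[T_0,T_1)$.
\end{theorem}

\begin{proof}
Suppose not, and fix an integer $k_0\geq1$ with $2^{k_0}>M(T_0)$. Since $M$ is continuous, for each $k\geq k_0$ there is a first time $t_k$ at which $M=2^k$. These times increase with $k$, and $M\leq2^k$ on $[T_0,t_k]$. Applying Proposition \ref{doubling} on $[t_{k-1},t_k]$ with $m=2^k$, we find
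\begin{align}
\sum_{k>k_0}\int_{t_{k-1}}^{t_k}\frac{\|u(s)\|^p_{L^{q,\infty}}}{e+\log(e+M(s))}\,ds\geq\sum_{k>k_0}\frac{c_p}{e+\log(e+2^k)}=\infty.\notag
\end{align}
This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $s\in(0,\lambda)$ as in Lemma \ref{restart}, and let $v$ and $T^*$ be given by Proposition \ref{leray} with $v_0=u(s)$. Put $T_1=\min(T,T^*)$ and fix $T_0\in(s,T_1)$. By (b), $u=v$ on $[s,T_1)$, so Theorem \ref{strong} shows that $v$ is bounded on $[T_0,T_1)\times\R^3$. By (a), this rules out $T^*\leq T$. Therefore $T^*>T$, and on $[\lambda,T)$ the solution $u$ coincides with $v\in C([\lambda,T];H^2)$, which is bounded.
\end{proof}

\begin{remark}
The proof gives somewhat more than was stated. First, $e+\log(e+M)$ may be replaced by $\Phi(M)$ for any positive nondecreasing $\Phi$ with $\sum_{k\geq1}1/\Phi(2^k)=\infty$. Second, for $q<\infty$ the weak norm may be replaced by
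\begin{align}
M(s)\,\mu\{|u(s)|>M(s)/2\}^{1/q},\notag
\end{align}
which is at most $2\|u(s)\|_{L^{q,\infty}}$. Indeed, at the times used in (\ref{lower}) we have $m/2<M(s)\leq m$, so this quantity obeys the same lower bound. Thus only the region where the speed exceeds half of its maximum matters.
\end{remark}

\end{document}
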